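\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}

\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EC}{\mathcal{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Al}{\mathsf{A}}

\begin{document}

\title{Subgroups of $\pi'$-index and characters of $\pi'$-degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

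\begin{abstract}
Let $\pi$ be any set of primes and $G$ a finite group with a Hall
$\pi$-subgroup $H$. We show that, for each prime $p$ dividing
$|H:H'|$, the group $G$ has a nontrivial irreducible character of
$\pi'$-degree with values in the $p$th cyclotomic field, apart from
three sporadic configurations in which another prime of $\pi$ may be
needed. This strengthens a theorem of Giannelli and Hung on sets of
odd primes. When $2\in\pi$, we give a necessary and sufficient
condition for such a character to exist, and we list the simple groups
that have none.
\end{abstract}

\maketitle

\section{Introduction}

Write $\zeta_k:=e^{2\pi i/k}$. G.~Navarro and P.~H.~Tiep
\cite{NT06,NT08} showed that, whenever a prime $p$ divides the order of
a finite group, the group has a nontrivial irreducible character of
$p'$-degree with values in $\QQ(\zeta_p)$. The case $p=2$ had been
conjectured by R.~Gow. A version for the sets of primes $\{2,p\}$ was
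found in \cite{GHSV21}, and was recently refined to principal blocks
in \cite{GMV26}. For larger sets, E.~Giannelli and N.~N.~Hung proved
the following.

\begin{theorem}[\cite{GH26}, Theorem~A]\label{thm:GH}
If $\pi$ consists of odd primes and the finite group $G$ has a
nontrivial Hall $\pi$-subgroup, then there are $p\in\pi$ and a
nontrivial irreducible character of $G$ of $\pi'$-degree with values
in $\QQ(\zeta_p)$.
\end{theorem}

Theorem~\ref{thm:GH} does not say which prime $p$ can be used. It also
becomes false when $2\in\pi$, for instance for
$(G,\pi)=(\Al_7,\{2,3,5\})$, and the reason for this special behaviour
of the prime $2$ is left open in \cite{GH26}. Our first result
addresses both points. As usual, $\pi(G)$ is the set of primes
dividing $|G|$.

\begin{theorema}\label{thm:A}
Let $\pi$ be any set of primes and $G$ a finite group having a Hall
$\pi$-subgroup. Let $X\le G$ have $\pi'$-index (for example, $X$ may
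be a Hall $\pi$-subgroup), and let $p\in\pi$ divide $|X:X'|$. Then $G$
has a nontrivial irreducible character of $\pi'$-degree with values in
$\QQ(\zeta_p)$, unless $G$ has a composition factor $S$ for which
$(S,\pi\cap\pi(S),p)$ is one of the \emph{exceptional triples}
\[
(M_{11},\{5,11\},5),\qquad (M_{23},\{5,11\},5),\qquad
(\mathbb{M},\{29,59\},29).
\]
In that case $G$ has such a character with values in $\QQ(\zeta_p)$ or
in $\QQ(\zeta_{2p+1})$.
\end{theorema}

In particular, \emph{the conclusion of Theorem~\ref{thm:GH} holds for
every set $\pi$, provided that $G$ has a Hall $\pi$-subgroup that is
not perfect}. For a set of odd primes this proviso is automatic, by the
Feit--Thompson theorem, and this accounts for the role of the prime
$2$. The case $p=2$ of Theorem~\ref{thm:A} has no exceptions and
produces a rational character.

The first two triples are true exceptions, since every nontrivial
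$\{5,11\}'$-degree irreducible character of $M_{11}$ or $M_{23}$ has
field of values $\QQ(\sqrt{-11})$. We have not decided whether the
Monster $\mathbb{M}$ is one. The condition on $p$ cannot be dropped, as
is shown by $C_7\rtimes C_3$ with $\pi=\{3,7\}$ and $p=7$.

When $2\in\pi$, Theorem~\ref{thm:A} is the main step towards an exact
criterion.

\begin{theorema}\label{thm:B}
Let $2,p\in\pi$ (possibly $p=2$), and let $G$ be a finite group having
a Hall $\pi$-subgroup. Then $G$ has a nontrivial irreducible character
of $\pi'$-degree with values in $\QQ(\zeta_p)$ if and only if one of
the following holds.
\begin{enumerate}[\rm(i)]
\item Some subgroup of $\pi'$-index in $G$ has a quotient of order $2$
or $p$.
\item Some non-abelian chief factor of $G$ has a nontrivial irreducible
character of $\pi'$-degree whose $G$-orbit has $\pi'$-length and has
sum with values in $\QQ(\zeta_p)$.
\end{enumerate}
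\end{theorema}

For a $\pi$-separable group with Hall $\pi$-subgroup $H$, the criterion
reduces to $\gcd(|H:H'|,2p)>1$. Earlier work on this special case
includes the study of solvable groups with $|\pi|=2$ in \cite{GHSV21}
and the results on $B_\pi$-characters in \cite{Gri}. At the other
extreme, we determine all the simple groups for which the conclusion of
Theorem~\ref{thm:GH} fails. Cases (i) and (ii) below were noticed in
\cite{GH26}.

\begin{theorema}\label{thm:C}
Let $S$ be a non-abelian simple group with a nontrivial Hall
$\pi$-subgroup. Then $S$ has a nontrivial irreducible character of
$\pi'$-degree with values in $\QQ(\zeta_p)$ for some $p\in\pi$, except
in the following cases, in which $1_S$ is its only irreducible
character of $\pi'$-degree.
\begin{enumerate}[\rm(i)]
\item $S$ is a $\pi$-group.
\item $S=\Al_n$ with $n\ge7$ prime, and $|S|_{\pi'}=n$.
\item $(S,|S|_{\pi'})$ is $(M_{22},77)$ or $(M_{23},23)$.
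\item $S=\PSL_n(2)$ with $n\ge5$ prime and $|S|_{\pi'}=2^n-1$, or
$S=\PSL_{11}(2)$ and $\pi\cap\pi(S)=\{2,3,5,7,31\}$.
\item $S=\Omega^\epsilon_{2n}(2)$ and
$|S|_{\pi'}=(2^n-\epsilon)(2^{n-1}+\epsilon)$, where $n\ge5$ is a
Fermat prime if $\epsilon=1$, and $n-1$ is a Mersenne prime if
$\epsilon=-1$.
\end{enumerate}
\end{theorema}

For Theorem~\ref{thm:GH} it is enough to examine a simple quotient of
$G$. This is not so for Theorem~\ref{thm:A}, because a linear character
of $X$ may come from any chief factor. We therefore need characters of
simple groups that are stable under suitable automorphisms and extend
to their stabilizers without enlarging the field, as in the work of
Navarro and Tiep \cite{NT10} for one prime. As in \cite{GH26}, the
Steinberg character and semisimple characters supply most of them. The
proofs depend on the classification of finite simple groups and of
their Hall subgroups.

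\section{Non-Abelian Simple Groups}

We write $\Irr_{\pi'}(G)$ for the set of irreducible characters of $G$
of $\pi'$-degree, $\QQ(\chi)$ for the field of values of $\chi$, and
$G_\theta$ for the stabilizer of $\theta$ in $G$. Subnormal subgroups
and quotients of a group with a Hall $\pi$-subgroup again have one.

Let $S$ be a non-abelian simple group and $\KK$ a number field. We call
$\theta\in\Irr(S)$ \emph{$\KK$-extendible} if it extends to a
$\KK$-valued character of $\Aut(S)_\theta$. We call $S$
\emph{$(\pi,\KK)$-good} if it has a nontrivial $\KK$-extendible
character of $\pi'$-degree whose $\Aut(S)$-orbit has $\pi'$-length. The
goal of this section is the next statement.

\begin{theorem}\label{thm:simple}
Let $S$ be a non-abelian simple group having a Hall $\pi$-subgroup, let
$X\le S$ have $\pi'$-index, and let $\lambda$ be a linear character of
$X$ of order $p\in\pi$. Assume that $(S,\pi\cap\pi(S),p)$ is not
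exceptional. Then either $S$ is $(\pi,\QQ(\zeta_p))$-good, or there is
a nontrivial $\QQ(\zeta_p)$-extendible $\theta\in\Irr_{\pi'}(S)$ that
is fixed by every automorphism of $S$ stabilizing $X$ and $\lambda$.
\end{theorem}

Let $\sigma_\pi$ be the automorphism of the maximal cyclotomic field
that fixes the roots of unity of $\pi$-order and inverts those of
$\pi'$-order. Then $\sigma_\pi^2=1$, and $\sigma_\pi$ fixes $\zeta_p$
for all $p\in\pi$. The following lemma is a variation on the extension
results for real characters in \cite[\S2]{NT08}.

\begin{lemma}\label{lem:sigma}
Let $N$ be a perfect normal subgroup of $G$, and let
$\theta\in\Irr_{\pi'}(N)$ be invariant under $G$ and $\sigma_\pi$.
Assume that $2\in\pi$ or that $|G:N|$ is odd. Then $\theta$ has a
unique $\sigma_\pi$-invariant extension $\hat\theta\in\Irr(G)$ whose
determinant has $\pi'$-order. In particular,
$\QQ(\hat\theta)=\QQ(\theta)$.
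\end{lemma}

\begin{proof}
Let $R/N$ be a nontrivial Sylow $r$-subgroup of $G/N$. If $r\in\pi$,
then $\theta$ extends to $R$ by \cite[Corollary~8.16]{Isa}. If
$r\notin\pi$, then $r$ is odd. Refine $N\le R$ to a series of normal
subgroups $N_j$ of $R$ with factors of order $r$. A character of $N_j$
that is irreducible and invariant under $R$ and $\sigma_\pi$ has $r$
extensions to $N_{j+1}$. As $r$ is odd, $\sigma_\pi$ fixes one of them.
It fixes only one, because it inverts the characters of $N_{j+1}/N_j$.
This extension is therefore $R$-invariant, and by induction $\theta$
extends to $R$. Hence $\theta$ extends to $G$, by
\cite[Corollary~11.31]{Isa}.

The group $\Lambda$ of linear characters of $G/N$ acts regularly on the
extensions of $\theta$. Since $\theta(1)$ is a $\pi'$-number, those
whose determinant has $\pi'$-order form a single orbit under the
$\pi'$-part of $\Lambda$. This part has odd order and is inverted by
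$\sigma_\pi$, so the orbit has exactly one $\sigma_\pi$-fixed point.
The last assertion follows from uniqueness.
\end{proof}

Taking $\pi=\{2\}$, we see that a rational irreducible character of $S$
of odd degree is always $\QQ$-extendible.

\begin{proposition}\label{prop:altspor}
Let $S$ be an alternating group, a sporadic group or ${}^2F_4(2)'$,
and assume that $S$ has a Hall $\pi$-subgroup.
\begin{enumerate}[\rm(1)]
\item If $2\in\pi$, then either $S$ is $(\pi,\QQ)$-good, or $S$ is as
in Theorem~{\rm\ref{thm:C}(i)--(iii)} and all its subgroups of
$\pi'$-index are perfect.
\item Theorem~{\rm\ref{thm:simple}} holds for $S$.
\item If $(S,\pi\cap\pi(S),p)$ is exceptional, then $S$ is
$(\pi,\KK)$-good for $\KK=\QQ(\zeta_p)$ or $\KK=\QQ(\zeta_{2p+1})$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $\pi\cap\pi(S)$ is neither empty nor all of
$\pi(S)$. Suppose first that $\pi\cap\pi(S)=\{p\}$. By
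\cite[Theorem~3.3]{NT10} (see also \cite[Lemma~2.2]{Hun17}), $S$ has a
nontrivial $\QQ(\zeta_p)$-extendible character of $p'$-degree whose
$\Aut(S)$-orbit has $p'$-length. As $\Out(S)$ is a $2$-group, this
length is a $\pi'$-number, and $S$ is $(\pi,\QQ(\zeta_p))$-good.

Now let $|\pi\cap\pi(S)|\ge2$. The list of maximal subgroups in
\cite{Atl} shows that $S\ne{}^2F_4(2)'$. If $S=\Al_n$, then by
\cite[Lemma~2.3]{RV10} there are two possibilities. In the first,
$\pi\cap\pi(S)=\{2,3\}$ and $n=5,7,8$, and we take a rational
$\Aut(S)$-invariant character of degree $5,35,7$, respectively. In the
second we are in Theorem~\ref{thm:C}(ii), and the subgroups of
$\pi'$-index are isomorphic to $\Al_n$ or $\Al_{n-1}$.

The Hall subgroups of the sporadic groups were determined by Gross
\cite{Gro86} and Revin; see \cite[Appendix~1]{VR11}. The pairs
$(S,\pi\cap\pi(S))$ that occur are those of Table~\ref{tab}, together
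with
\begin{gather*}
(M_{22},\{2,3,5\}),\quad (M_{23},\{2,3,5,7,11\}),\quad
(\mathbb{M},\{29,59\}),\\
(Fi_{23},\{11,23\}),\quad (Fi_{24}',\{11,23\}),\quad
(\mathbb{B},\{23,47\}).
\end{gather*}
The table gives an $\Aut(S)$-invariant $\theta\in\Irr_{\pi'}(S)$, taken
from \cite{Atl}. When $\Out(S)\ne1$, this character is
$\QQ$-extendible: by Lemma~\ref{lem:sigma} for $M_{22}$ and $O'N$, and
by \cite{Atl} for $M_{12}$.

\begin{table}[ht]
\small
\begin{tabular}{llrl}
\hline
$S$ & $\pi\cap\pi(S)$ & $\theta(1)$ & $\QQ(\theta)$\\
\hline
$M_{11}$ & $\{2,3\},\{2,3,5\}$ & $11$ & $\QQ$\\
 & $\{5,11\}$ & $16$ & $\QQ(\sqrt{-11})$\\
$M_{12}$ & $\{5,11\}$ & $144$ & $\QQ$\\
$M_{22}$ & $\{5,11\}$ & $21$ & $\QQ$\\
$M_{23}$ & $\{2,3\},\{2,3,5\},\{2,3,5,7\}$ & $253$ & $\QQ$\\
 & $\{5,11\},\{11,23\}$ & $896$ & $\QQ(\sqrt{-11})$\\
$M_{24}$ & $\{2,3,5\},\{5,11\}$ & $23$ & $\QQ$\\
 & $\{11,23\}$ & $252$ & $\QQ$\\
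$J_1$ & $\{2,3\},\{2,7\},\{2,3,5\},\{2,3,7\}$ & $209$ & $\QQ$\\
 & $\{3,5\},\{3,7\},\{5,11\}$ & $76$ & $\QQ$\\
 & $\{3,19\}$ & $77$ & $\QQ$\\
$J_4$ & $\{2,3,5\},\{5,7\},\{5,11\}$ & $889111$ & $\QQ$\\
 & $\{5,31\},\{7,43\}$ & $1776888$ & $\QQ$\\
 & $\{7,29\}$ & $1333$ & $\QQ(\sqrt{-7})$\\
$O'N$ & $\{3,5\}$ & $116963$ & $\QQ$\\
 & $\{5,11\},\{5,31\}$ & $58653$ & $\QQ$\\
$Ly$ & $\{11,67\}$ & $2480$ & $\QQ(\sqrt{-11})$\\
$Ru$ & $\{7,29\}$ & $27000$ & $\QQ(\zeta_7+\zeta_7^{-1})$\\
$Co_1$ & $\{11,23\}$ & $27300$ & $\QQ$\\
$Co_2$ & $\{11,23\}$ & $1835008$ & $\QQ$\\
$Co_3$ & $\{11,23\}$ & $896$ & $\QQ(\sqrt{-11})$\\
$\mathbb{B}$ & $\{11,23\}$ & $4371$ & $\QQ$\\
$\mathbb{M}$ & $\{23,47\}$ & $21296876$ & $\QQ$\\
\hline
\end{tabular}
\medskip
\caption{Characters of $\pi'$-degree of sporadic groups.}\label{tab}
\end{table}

In the first two displayed cases, the only proper subgroups of
$\pi'$-index are $2^4{:}\Al_6$ and $M_{22}$, respectively, and these
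are perfect. This proves (1). Part (3) follows from the table for the
Mathieu groups and from \cite[Theorem~2.1]{GHSV21} for the Monster.

For (2), it remains to consider the irrational rows of the table and
the last four displayed cases. In each of them $|S|_\pi=p_1p_2$ with
primes $p_1<p_2$, and $S$ has no element of order $p_1p_2$. If $p=p_2$,
then the Frattini argument applied to $\ker\lambda$ gives an element of
order $p_2$ normalizing, and hence centralizing, a subgroup of order
$p_1$. Thus $p=p_1$. The table now settles its non-exceptional rows,
and the Monster case is exceptional.

Finally, let $S$ be $Fi_{23}$, $Fi_{24}'$ or $\mathbb{B}$, and let
$x,y\in S$ have orders $p_2$ and $p$. By \cite{Atl}, all character
values of $S$ lie in a compositum of quadratic fields. Moreover, the
two characters that are irrational at $x$ have degree $850850$,
$1603525$ or $90807234375$, respectively, which is divisible by $p$. In
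the relation
\[
\sum_{\chi\in\Irr(S)}\chi(x)\overline{\chi(y)}=0
\]
only characters of $\pi'$-degree contribute, as the others have defect
zero for $p$ or $p_2$. Hence every term lies in $\mathbb{Z}[\zeta_p]$.
The absolute Galois group of $\QQ(\zeta_p)$ permutes the contributing
characters in orbits of $2$-power length, and the terms are constant on
orbits. Reducing modulo $2$, we see that it fixes some nontrivial
$\theta\in\Irr_{\pi'}(S)$.

This suffices unless $S=Fi_{24}'$, where $|\Out(S)|=2$. Here
$\bC_S(x)=\langle x\rangle$, so $\theta$ is in the principal
$23$-block, and $\Aut(S)=S\bC_{\Aut(S)}(x)$. By Alperin's theorem
\cite{Alp76}, $\theta$ has a unique extension in the principal
$23$-block of $\Aut(S)$. By uniqueness, it has the same field of values
as $\theta$.
\end{proof}

For the rest of the section, $S\ne{}^2F_4(2)'$ is a simple group of Lie
type in characteristic $\ell$. We write $S=\bO^{\ell'}(G)$, where
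$G=\bG^F$ for a simple algebraic group $\bG$ of adjoint type and a
Steinberg endomorphism $F$. The parameter $q$ is the one in the usual
name of $S$, as in $\PSU_n(q)$ or ${}^2B_2(q)$. Let $B=UT$ be a Borel
subgroup of $G$, and put $d:=|G:S|$. We have $\Aut(S)=G\rtimes D$,
where $D$ is generated by the standard field and graph automorphisms
\cite[Theorem~2.5.1]{GLS}.

\begin{proposition}\label{prop:steinberg}
If $\ell\notin\pi$, then $S$ is $(\pi,\QQ)$-good.
\end{proposition}

\begin{proof}
The Steinberg character has $\ell$-power degree and has a rational
extension to $\Aut(S)$; see \cite{Sch85,Fei93}.
\end{proof}

From now on we assume that $\ell\in\pi$ and that $S$ has a Hall
$\pi$-subgroup $K\ne S$. By the work of Gross and Revin (see
\cite{Gro86,Rev99} and \cite[Appendix~1]{VR11}), one of the following
holds.
\begin{enumerate}[(a)]
\item $K$ lies in a Borel subgroup, so that $|G:B|$ is a $\pi'$-number.
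\item $d=1$ and $K$ is a parabolic subgroup of one of two kinds.
\begin{itemize}
\item $S=\PSL_n(q)$, and $K$ is the stabilizer of a flag whose factors
have dimensions, in some order, $(1,n-1)$ with $n$ an odd prime,
$(2,2)$, $(2,3)$, $(1,2,2)$, $(3,4)$, $(4,4)$ or $(5,6)$. The cases
$(3,4)$ and $(4,4)$ require $3\nmid q+1$.
\item $q$ is even, $S=\Omega^\epsilon_{2n}(q)$ with $n$ as in
Theorem~\ref{thm:C}(v), and $K$ is the stabilizer of a singular point.
\end{itemize}
\end{enumerate}

\begin{lemma}\label{lem:X}
Let $X\le S$ have $\pi'$-index.
\begin{enumerate}[\rm(1)]
\item The index $d$ is a $\pi'$-number.
\item There is a parabolic subgroup $P$ of $G$ with
$\bO^{\ell'}(P)\le X\le P$.
\item Suppose that $\pi\cap\pi(S)\ne\{\ell\}$. If $q=2$, then
{\rm(b)} holds. If $q>2$, then $\ell\nmid|X:X'|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Outside types ${}^2B_2$ and ${}^2F_4$, the index $|G:B|$ is divisible
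by $q+1$. In type ${}^3D_4$ it is also divisible by $q^2+q+1$.

(1) We may assume (a), and it is enough to see that each prime divisor
$r$ of $d$ divides $|G:B|$. If $G$ is twisted, then $r\mid q+1$. If $G$
is untwisted with Weyl group $W$, then $r$ divides $q-1$ and $|W|$,
while $|G:B|\equiv|W|\pmod{q-1}$.

(2) This is a form of Tits's lemma, and we recall the proof. We may
assume that $U\le X$. Let $J$ be the set of simple roots $\alpha$ of
the $BN$-pair of $G$ such that $U_{-\alpha}\le X$. By the Bruhat
decomposition, $X$ is generated by $U$ and $X\cap N$. Let
$n\in X\cap N$ have image $w\ne1$ in the Weyl group, and choose a
simple root $\alpha$ with $w(\alpha)<0$. Then
$U_{-\alpha}=n^{-1}U_{-w(\alpha)}n\le X$. So $\alpha\in J$, and $X$
contains a representative of the reflection in $\alpha$. Induction on
the length of $w$ gives $n\in P_J$. We take $P=P_J$.

(3) We keep $U\le X$ and $P=P_J$. Since $P=XT$ and $|P:X|$ is a
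$\pi'$-number, $X$ contains all $\pi$-elements of $T$. In case (a), a
prime $r\in\pi\cap\pi(S)$ other than $\ell$ divides $|T|$ but not
$|G:B|$. Now $|T|$ is a product of factors $q-1$, $q+1$ and
$q^2+q+1$, and factors of the last two kinds occur only when they
divide $|G:B|$. Hence $r\mid q-1$, and so $q>2$. Also $r$ is odd, as
$|G:B|$ is even for odd $q$. In case (b), $T$ is a $\pi$-group.

Let $q>2$. Unless (b) holds with $q=3$, it follows that
$\FF_q^\times$ has a $\pi$-element $\xi$ with $\xi^2\ne1$, of odd order
in case (a). Each root subgroup $U_\beta$ lies in a rank one subgroup
of type $A_1$, ${}^2A_2$, ${}^2B_2$ or ${}^2G_2$, whose torus element
with parameter $\xi$ acts fixed-point-freely on $U_\beta$. In the
remaining case $S=\PSL_n(3)$ with $n\ge3$, and each root subgroup is
inverted by an element of $T$. In all cases $U\le X'$, as required.
\end{proof}

Let $(\bG^*,F^*)$ be dual to $(\bG,F)$, and put $G^*:=(\bG^*)^{F^*}$.
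The group $\bG^*$ is simply connected and $|\bZ(G^*)|=d$. The
semisimple classes of $G^*$ correspond bijectively to the $F^*$-stable
semisimple classes of $\bG^*$. For semisimple $s\in G^*$, the Lusztig
series $\EC(G,s)$ contains exactly one constituent $\rho_s$ of the
Gelfand--Graev character, and its multiplicity is one. The semisimple
character $\chi_s\in\EC(G,s)$ is, up to sign, the Alvis--Curtis dual of
$\rho_s$, and
\[
\chi_s(1)=|G^*:\bC_{G^*}(s)|_{\ell'};
\]
see \cite[\S\S8.1--8.4]{Car85} and \cite[\S3.4]{GM20}. We use three
further facts.
\begin{itemize}
\item A Galois automorphism raising roots of unity to the $k$th power
sends $\chi_s$ to $\chi_{s^k}$ \cite[Lemma~3.4]{SFT18}.
\item Automorphisms in $D$ permute the series $\EC(G,s)$ and the
characters $\chi_s$ through the dual bijective endomorphisms of $\bG^*$
\cite[\S2]{NTT08}.
\item The linear characters of $G/S$ are the $\chi_z$ with
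$z\in\bZ(G^*)$, and $\chi_s\chi_z=\chi_{sz}$
\cite[Proposition~13.30]{DM91}.
\end{itemize}

The idea of extending semisimple characters by means of Gelfand--Graev
characters and duality is taken from Sp\"ath \cite{Spa12}. We give the
argument because we must control the values.

\begin{lemma}\label{lem:ext}
Let $s\in G^*$ be a noncentral semisimple element such that $\chi_s$
has $\pi'$-degree and values in $\QQ(\zeta_p)$, where $p\in\pi$. Assume
that no $\Aut(S)$-conjugate of $\chi_s$ equals $\chi_{sz}$ with
$1\ne z\in\bZ(G^*)$. Then $\theta:=(\chi_s)_S$ is irreducible,
nontrivial and $\QQ(\zeta_p)$-extendible, and it has the same
stabilizer in $\Aut(S)$ as $\chi_s$.
\end{lemma}

\begin{proof}
As $G/S$ is abelian, Clifford theory gives everything except
extendibility. Let $A:=\Aut(S)_\theta=G\rtimes E$, where $E\le D$. If
$2\in\pi$, or if $S$ is a Suzuki or Ree group (so that $|\Out(S)|$ is
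odd), we apply Lemma~\ref{lem:sigma}. We may therefore assume that
$\ell$ is odd and $F$ is a Frobenius endomorphism. Duality commutes
with group automorphisms and Galois automorphisms. Hence $\rho_s$ is
$A$-invariant and has values in $\QQ(\zeta_p)$.

The simple root coordinates map $U$ onto a product of finite fields,
one for each $F$-orbit of simple roots. Adding their traces to
$\FF_\ell$ and composing with $k\mapsto\zeta_\ell^k$, we obtain a
$D$-invariant nondegenerate linear character $\psi$ of $U$. Extend it
to a character $\hat\psi$ of $UE$ that is trivial on $E$. For
$k\in\FF_\ell^\times$, the element $t\in T$ on which all simple roots
take the value $k$ is centralized by $D$, and it conjugates $\hat\psi$
to $\hat\psi^{k^{\pm1}}$. Thus $\hat\psi^A$ is rational. Its restriction
to $G$ is the Gelfand--Graev character $\psi^G$. It therefore has a
unique irreducible constituent $\hat\rho$ over $\rho_s$, and this
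constituent extends $\rho_s$. By uniqueness, $\hat\rho$ has values in
$\QQ(\zeta_p)$.

Let $V$ afford $\hat\rho$. Consider the augmented oriented chain
complex of the building of $G$ with coefficients $V^{\bO_\ell(P)}$ at
the simplex corresponding to the parabolic subgroup $P$. By a theorem
of Deligne and Lusztig \cite{DL82}, its homology is concentrated in one
degree, where it affords the irreducible character dual to $\rho_s$,
namely $\chi_s$. The group $A$ acts on this complex, so the homology
affords an extension of $\chi_s$ to $A$. By the Hopf trace formula, the
value of this extension at $a\in A$ is a signed sum of the numbers
\[
\frac1{|\bO_\ell(P)|}\sum_{u\in\bO_\ell(P)}\hat\rho(au),
\]
where $P$ runs over the parabolic subgroups normalized by $a$. All of
these lie in $\QQ(\zeta_p)$.
\end{proof}

\begin{proposition}\label{prop:oneprime}
If $\pi\cap\pi(S)=\{\ell\}$, then $S$ is
$(\pi,\QQ(\zeta_\ell))$-good.
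\end{proposition}

\begin{proof}
First let $S=\PSL_2(3^f)$. It has exactly two irreducible characters
whose degree is the odd one of the numbers $(3^f\pm1)/2$, and their
values lie in $\QQ(\zeta_3)$. They are $\QQ(\zeta_3)$-extendible by
Lemma~\ref{lem:sigma}, applied to the set $\{2,3\}$. As $2\notin\pi$,
we are done.

For the other groups we choose $s\in\bG^*$ as follows.
\begin{itemize}
\item If $\bG$ has type $B_2$ and $\ell=2$, then $s$ is regular of
order $5$.
\item If $\bG$ has type $F_4$ and $\ell=2$, then $s$ has order $3$ and
centralizer of type $A_2A_2$.
\item If $\bG$ has type $G_2$ and $\ell=3$, then $s$ is an involution.
\item Otherwise $s=\alpha^\vee(\xi)$ for a long root $\alpha$ of
$\bG^*$. Here $\xi$ has order $3$ if $\ell=2$ or $\bG$ has type $A_1$,
and order $4$ in all other cases.
\end{itemize}
In each case the class of $s$ is noncentral, contains every generator
of $\langle s\rangle$, and is stable under all bijective endomorphisms
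of $\bG^*$. So we may take $s\in G^*$, and $\chi_s$ is rational,
$\Aut(S)$-invariant and of $\pi'$-degree.

By Lemma~\ref{lem:ext}, we are done unless $s$ is conjugate to $sz$ for
some $1\ne z\in\bZ(G^*)$. Suppose that it is. Then
$s=\alpha^\vee(\xi)$, and $z$ acts as a nontrivial scalar on one of the
following modules: the natural module in types $A$, $C$ and $D$, a spin
or half-spin module in types $B$ and $D$, or a module of dimension $27$
or $56$ in types $E_6$ and $E_7$. The Brauer character of this module
must vanish at $s$. Its weights pair with $\alpha^\vee$ to $0$ or
$\pm1$. If $\xi$ has order $4$, then the value at $s$ is the number of
weights pairing to $0$, which is positive since the rank is at least
$2$. If $\xi$ has order $3$, then $d>1$ forces type $A_{n-1}$ or $E_6$,
and the value is $n-3$ or $9$. Hence $S$ is $\PSL_3(q)$ or $\PSU_3(q)$,
with $q$ even and $d=3$.

In this last case $(\chi_s)_S$ has three irreducible constituents, of
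odd degree, which $G$ permutes cyclically. Some element of $D$ inverts
$G/S$, so $\Aut(S)$ induces the full symmetric group on them. The
Galois action commutes with this action, so all three are rational.
They are $\QQ$-extendible by Lemma~\ref{lem:sigma}, and $3\notin\pi$.
\end{proof}

\begin{proposition}\label{prop:q2}
Suppose that $q=2$. Then either $S$ is $(\pi,\QQ)$-good, or $S$ is as
in Theorem~{\rm\ref{thm:C}(iv)} or {\rm(v)} and all its subgroups of
$\pi'$-index are perfect.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:oneprime} and Lemma~\ref{lem:X}(3), we may
assume (b). If $S$ is $\PSL_3(2)$ or $\PSL_4(2)$, we take the unique
irreducible character of degree $7$. If $S=\PSL_5(2)$ and $K$ has type
$(2,3)$ or $(1,2,2)$, we take the unique one of degree $155$. These are
$\QQ$-extendible and of $\pi'$-degree.

The remaining cases are those of Theorem~\ref{thm:C}(iv) and (v). Let
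$X<S$ have $\pi'$-index. It is parabolic, by the proof of
Lemma~\ref{lem:X}, since $T\le K$ is a $\pi$-group. If $K$ is the
stabilizer of a point, a hyperplane or a singular point, then
$|S:X|\le|S:K|$ forces $X$ to be such a stabilizer as well, and $X$ is
perfect. If $S=\PSL_{11}(2)$ and $K$ has type $(5,6)$, then
$3^6\cdot31^2$ divides $|X|$. So $X$ has type $(5,6)$ or $(1,10)$, and
again it is perfect.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Since $X$ is not perfect, $S$ is not a $\pi$-group. By
Propositions~\ref{prop:altspor}, \ref{prop:steinberg},
\ref{prop:oneprime} and \ref{prop:q2}, we may assume that $S$ is of Lie
type with $\ell\in\pi$, $\pi\cap\pi(S)\ne\{\ell\}$ and $q>2$.
Lemma~\ref{lem:X} gives $p\ne\ell$, $p\nmid d$, and a parabolic
subgroup $P$ with $\bO^{\ell'}(P)\le X\le P$.

The group $P/\bO^{\ell'}(P)$ is abelian and $p\nmid|P:X|$. Hence
$\lambda$ has a unique extension $\hat\lambda$ of order $p$ to $P$.
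Viewed as a character of a Levi complement $L$ of $P$, it corresponds
to a central element $s$ of order $p$ in the dual Levi subgroup
$L^*\le G^*$. All constituents of the induced character
$\hat\lambda^G$ lie in $\EC(G,s)$; see \cite[\S2.5 and \S3.3]{GM20}.
Since $L^*\le\bC_{G^*}(s)$, the degree $\chi_s(1)$ divides
\[
|G^*:L^*|_{\ell'}=|G:P|,
\]
which divides $|S:X|$. So $\chi_s$ has $\pi'$-degree, and its values
lie in $\QQ(\zeta_p)$.

Every $\Aut(S)$-conjugate of $\chi_s$ is labelled by an element of
order $p$. As $p\nmid d$, the element $s$ is noncentral and $sz$ has
order different from $p$ for $1\ne z\in\bZ(G^*)$. Thus
Lemma~\ref{lem:ext} applies to $\theta:=(\chi_s)_S$. Finally, an
automorphism stabilizing $X$ and $\lambda$ stabilizes
$P=\bN_G(\bO^{\ell'}(X))$ and $\hat\lambda$. It therefore fixes
$\hat\lambda^G$, stabilizes $\EC(G,s)$, and fixes $\chi_s$ and
$\theta$.
\end{proof}

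\section{A Proof of Theorem \ref{thm:A}}

Here $G$ again denotes an arbitrary finite group. The passage from
simple groups to chief factors is by tensor induction; compare
\cite[\S2]{Hun17}.

\begin{lemma}\label{lem:tensor}
Let $M=S_1\times\dots\times S_k$ be a non-abelian minimal normal
subgroup of $G$, with each $S_i$ simple, and let $Y\le G$ have
$\pi'$-index. Suppose that $\theta_1\in\Irr_{\pi'}(S_1)$ is nontrivial,
$\KK$-extendible and $\bN_Y(S_1)$-invariant. Then $\Irr_{\pi'}(G)$
contains a nontrivial $\KK$-valued character.
\end{lemma}

\begin{proof}
Define $\theta_i:=\theta_1^y$ if $S_i=S_1^y$ with $y\in Y$, and
$\theta_i:=1_{S_i}$ for the other indices $i$. Then
$\theta:=\theta_1\times\dots\times\theta_k$ is well defined and
$Y$-invariant. So $I:=G_\theta$ has $\pi'$-index.

Take one $S_i$ from each $I$-orbit on the simple factors. The group
$\bN_I(S_i)$ maps into $\Aut(S_i)_{\theta_i}$, and we pull back a
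$\KK$-valued extension of $\theta_i$ to a character $\eta$ of
$\bN_I(S_i)$. The tensor-induced character $\eta^{\otimes I}$ restricts
on $M$ to the product of the $\theta_j$ over this orbit, and its values
are products of values of $\eta$ \cite[Chapter~10]{Nav18}. Multiplying
over the orbits gives a $\KK$-valued extension of $\theta$ to $I$. By
the Clifford correspondence, it induces to the required character.
\end{proof}

\begin{lemma}\label{lem:good}
If $G$ has a Hall $\pi$-subgroup $H$ and a $(\pi,\KK)$-good composition
factor, then $\Irr_{\pi'}(G)$ contains a nontrivial $\KK$-valued
character.
\end{lemma}

\begin{proof}
Passing to a quotient, we may assume that the good factor is a direct
factor $S_1$ of a minimal normal subgroup. Let $\mathcal{O}$ be an
$\Aut(S_1)$-orbit as in the definition of a good group. The solvable
group $\Out(S_1)$ acts transitively on $\mathcal{O}$, with stabilizers
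of $\pi'$-index. By Hall's theorem, each of its $\pi$-subgroups has a
fixed point. Hence $\bN_H(S_1)$ fixes some $\theta_1\in\mathcal{O}$,
and Lemma~\ref{lem:tensor} applies with $Y=H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
If a composition factor of $G$ gives an exceptional triple, we use
Proposition~\ref{prop:altspor}(3) and Lemma~\ref{lem:good}. Assume that
none does, and proceed by induction on $|G|$. Let $M$ be a minimal
normal subgroup of $G$, and let $\lambda$ be a linear character of $X$
of order $p$. By induction, we may assume that $XM/M$ has no quotient
of order $p$. In particular, $\lambda$ is nontrivial on $X\cap M$.

Suppose that $M$ is abelian. Then it is a $p$-group, so $M\le X$. The
stabilizer $I$ of $\lambda_M$ in $G$ contains $X$. As $X$ contains a
Sylow $p$-subgroup of $I$, \cite[Theorem~6.26]{Isa} shows that
$\lambda_M$ extends to a linear character $\mu$ of $I$, which we may
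take of $p$-power order. Now $\mu_X\lambda^{-1}$ is a character of
$X/M$ of $p$-power order, so it is trivial. Thus $\mu^p$ is trivial on
a Sylow $p$-subgroup of $I$, and $\mu^p=1_I$. The character $\mu^G$ is
irreducible and nontrivial, has $\pi'$-degree $|G:I|$, and has values
in $\QQ(\zeta_p)$.

Suppose now that $M=S_1\times\dots\times S_k$ is non-abelian. As $S_i$
is subnormal in $G$, the subgroup $X_i:=X\cap S_i$ has $\pi'$-index in
$S_i$. Hence $X_1\times\dots\times X_k$ has $\pi'$-index in $X\cap M$,
and we may assume that $\lambda_1:=\lambda_{X_1}$ has order $p$. Apply
Theorem~\ref{thm:simple} to $(S_1,X_1,\lambda_1)$. If $S_1$ is
$(\pi,\QQ(\zeta_p))$-good, Lemma~\ref{lem:good} finishes the proof.
Otherwise we obtain a nontrivial $\QQ(\zeta_p)$-extendible
$\theta_1\in\Irr_{\pi'}(S_1)$. It is fixed by $\bN_X(S_1)$, because
this group stabilizes $X_1$ and $\lambda_1$. We conclude by
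Lemma~\ref{lem:tensor} with $Y=X$.
\end{proof}

\section{Proofs of Theorems \ref{thm:B} and \ref{thm:C}}

We use twice the following observation. If a Galois automorphism of
order at most $2$ fixes the sum of a $G$-orbit of irreducible
characters of odd length, then it fixes each member of the orbit.
Indeed, it has a fixed point on the orbit and commutes with the action
of $G$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Since $2\in\pi$, no exceptional triple occurs, so (i) is sufficient by
Theorem~\ref{thm:A}. Assume (ii). We may suppose that the chief factor
is a minimal normal subgroup $M$, and we let $\theta\in\Irr(M)$ be the
given character. By the observation, $\theta$ is
$\sigma_\pi$-invariant. Let $\hat\theta$ be its extension to $G_\theta$
given by Lemma~\ref{lem:sigma}. Then $\chi:=\hat\theta^G$ is
irreducible, nontrivial and of $\pi'$-degree. If a Galois automorphism
$\tau$ fixes $\zeta_p$, then $\theta^\tau=\theta^g$ for some $g\in G$.
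The uniqueness in Lemma~\ref{lem:sigma} gives
$\hat\theta^\tau=\hat\theta^g$, and so $\chi^\tau=\chi$.

Conversely, let $1_G\ne\chi\in\Irr_{\pi'}(G)$ have values in
$\QQ(\zeta_p)$. We may assume that $\chi$ is faithful. Let $M$ be a
minimal normal subgroup of $G$, and let $\theta\ne1_M$ be an
irreducible constituent of $\chi_M$. By Clifford's theorem, $\theta(1)$
and $|G:G_\theta|$ are $\pi'$-numbers, and the orbit sum of $\theta$
has values in $\QQ(\zeta_p)$. If $M$ is non-abelian, this is (ii).

Otherwise $\theta$ is linear of prime order $r$. By the observation it
is fixed by $\sigma_{\{2,p\}}$, so $r\in\{2,p\}$. Let
$\psi\in\Irr(G_\theta)$ be the Clifford correspondent of $\chi$. Then
$(\det\psi)_M=\theta^{\psi(1)}$ has order $r$, as $r\nmid\psi(1)$.
Thus $G_\theta$ has a quotient of order $r$, and (i) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $K$ be a Hall $\pi$-subgroup of $S$, and suppose that $S$ is not
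listed. If $K$ is not perfect, Theorem~\ref{thm:A} applies. This covers
the case $2\notin\pi$, by the Feit--Thompson theorem. It also covers
the groups of Lie type with $\ell\in\pi$ and $q>2$, where $K$ is
solvable or is a proper parabolic subgroup with an abelian quotient of
order $q-1$. All the other groups are $(\pi,\QQ)$-good, by
Propositions~\ref{prop:altspor}, \ref{prop:steinberg} and
\ref{prop:q2}.

Now let $S$ be listed, and let $\chi\in\Irr_{\pi'}(S)$, so that
$\chi(1)$ divides $|S|_{\pi'}$. We show that $\chi=1_S$. Case (i) is
clear. For $\Al_n$ with $n\ge11$ see \cite[Remark~2.4]{GH26}, and for
$\Al_7$, $M_{22}$, $M_{23}$ and $\Omega_8^-(2)$ see \cite{Atl}. In the
remaining cases $n\ge5$ and $2,3,7\in\pi$, and we identify $S$ with its
dual group. Let $\chi\in\EC(S,s)$. If $s=1$, then $\chi$ is unipotent
of odd degree, so $\chi=1_S$ by \cite[Theorem~6.8]{Mal07}.

Suppose that $s\ne1$. The number $m:=|S:\bC_S(s)|_{2'}$ divides
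$\chi(1)$, so $s$ centralizes a Sylow $3$-subgroup and a Sylow
$7$-subgroup of $S$. Let $V$ be the natural module. Decompose as much
of $V$ as possible into planes (of minus type, in the orthogonal case),
each acted on by its own group of order $3$. The resulting elementary
abelian $3$-group contains every element of odd order in its
centralizer. Hence $s$ has order $3$. Similarly, using summands of
dimension $3$ (hyperbolic summands of dimension $6$, in the orthogonal
case), we find an elementary abelian $7$-group whose fixed space has
dimension at most $2$ (respectively $6$). An element of order $3$
centralizing this group is trivial on these summands. Therefore
$\dim[V,s]=2k$, with $k=1$ in the linear case and $1\le k\le3$ in the
orthogonal case.

In the linear case $m=(2^n-1)(2^{n-1}-1)/3$. If $|S|_{\pi'}=2^n-1$,
this does not divide $|S|_{\pi'}$. In the other case $n=11$, and $m$ is
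divisible by $31\in\pi$. Both are contradictions.

In the orthogonal case
$\bC_S(s)\cong\Omega^{\delta}_{2n-2k}(2)\times\mathrm{GU}_k(2)$ with
$\delta=(-1)^k\epsilon$, and $|\mathrm{GU}_k(2)|_{2'}$ is a power of
$3$. The order formulas show that $m$ is divisible by the $3'$-part of
$2^{n-1}-\epsilon$. This part is greater than $1$, because $n\ge5$. It
is a $\pi$-number, because it divides the order of
$\Omega^\epsilon_{2n-2}(2)\le K$. This is again a contradiction.
\end{proof}

We end with two remarks on Theorem~\ref{thm:B}, in which $2\in\pi$.
First, suppose that every composition factor of $G$ of Lie type with
$\ell\in\pi$ and $q>2$ is a $\pi$-group. By the proof of
Theorem~\ref{thm:C}, each non-abelian composition factor is then either
$(\pi,\QQ)$-good or listed in that theorem. In view of
Lemma~\ref{lem:good}, condition (ii) can be replaced by the condition
that some non-abelian composition factor of $G$ is not listed, and the
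criterion becomes purely group-theoretic. We do not have such a
reformulation for all groups.

Second, if $G$ is $\pi$-separable with Hall $\pi$-subgroup $H$, then
(ii) never holds, and every subgroup of $\pi'$-index contains a
conjugate of $H$. This gives the criterion $\gcd(|H:H'|,2p)>1$
mentioned in the introduction. So the conclusion of
Theorem~\ref{thm:GH} holds for such a group exactly when $H\ne H'$.
This hypothesis should be added to the closing remark of \cite{GH26},
as $G=\Al_5$ with $\pi=\{2,3,5\}$ shows.

\begin{thebibliography}{GHSV21}

\bibitem[Alp76]{Alp76} J.~L. Alperin, Isomorphic blocks,
\emph{J. Algebra} \textbf{43} (1976), 694--698.

\bibitem[Atl]{Atl} J.~H. Conway, R.~T. Curtis, S.~P. Norton,
R.~A. Parker, and R.~A. Wilson, \emph{Atlas of finite groups}, Oxford
University Press, 1985.

\bibitem[Car85]{Car85} R.~W. Carter, \emph{Finite groups of Lie type:
conjugacy classes and complex characters}, Wiley, 1985.

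\bibitem[DL82]{DL82} P. Deligne and G. Lusztig, Duality for
representations of a reductive group over a finite field,
\emph{J. Algebra} \textbf{74} (1982), 284--291.

\bibitem[DM91]{DM91} F. Digne and J. Michel, \emph{Representations of
finite groups of Lie type}, Cambridge University Press, 1991.

\bibitem[Fei93]{Fei93} W. Feit, Extending Steinberg characters,
\emph{Contemp. Math.} \textbf{153} (1993), 1--9.

\bibitem[GM20]{GM20} M. Geck and G. Malle, \emph{The character theory
of finite groups of Lie type: a guided tour}, Cambridge University
Press, 2020.

\bibitem[GH26]{GH26} E. Giannelli and N.~N. Hung, Hall $\pi$-subgroups
and characters of $\pi'$-degree, arXiv:2601.01544.

\bibitem[GHSV21]{GHSV21} E. Giannelli, N.~N. Hung, A.~A. Schaeffer Fry,
and C. Vallejo, Characters of $\pi'$-degree and small cyclotomic
fields, \emph{Ann. Mat. Pura Appl.} \textbf{200} (2021), 1055--1073.

\bibitem[GMV26]{GMV26} E. Giannelli, J.~M. Mart\'inez, and C. Vallejo,
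Cyclotomic character fields and sets of primes, arXiv:2607.16732.

\bibitem[GLS98]{GLS} D. Gorenstein, R. Lyons, and R. Solomon, \emph{The
classification of the finite simple groups, Number 3}, American
Mathematical Society, 1998.

\bibitem[Gri20]{Gri} N. Grittini, Character degrees in $\pi$-separable
groups, \emph{J. Group Theory} (2020); arXiv:1911.13195.

\bibitem[Gro86]{Gro86} F. Gross, On a conjecture of Philip Hall,
\emph{Proc. London Math. Soc.} \textbf{52} (1986), 464--494.

\bibitem[Hun17]{Hun17} N.~N. Hung, Characters of $p'$-degree and
Thompson's character degree theorem, \emph{Rev. Mat. Iberoam.}
\textbf{33} (2017), 117--138.

\bibitem[Isa76]{Isa} I.~M. Isaacs, \emph{Character theory of finite
groups}, Academic Press, 1976.

\bibitem[Mal07]{Mal07} G. Malle, Height 0 characters of finite groups
of Lie type, \emph{Represent. Theory} \textbf{11} (2007), 192--220.

\bibitem[Nav18]{Nav18} G. Navarro, \emph{Character theory and the McKay
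conjecture}, Cambridge University Press, 2018.

\bibitem[NT06]{NT06} G. Navarro and P.~H. Tiep, Characters of
$p'$-degree with cyclotomic field of values, \emph{Proc. Amer. Math.
Soc.} \textbf{134} (2006), 2833--2837.

\bibitem[NT08]{NT08} G. Navarro and P.~H. Tiep, Rational irreducible
characters and rational conjugacy classes in finite groups,
\emph{Trans. Amer. Math. Soc.} \textbf{360} (2008), 2443--2465.

\bibitem[NT10]{NT10} G. Navarro and P.~H. Tiep, Degrees of rational
characters of finite groups, \emph{Adv. Math.} \textbf{224} (2010),
1121--1142.

\bibitem[NTT08]{NTT08} G. Navarro, P.~H. Tiep, and A. Turull, Brauer
characters with cyclotomic field of values, \emph{J. Pure Appl.
Algebra} \textbf{212} (2008), 628--635.

\bibitem[Rev99]{Rev99} D.~O. Revin, Hall $\pi$-subgroups of finite
Chevalley groups whose characteristic belongs to $\pi$, \emph{Siberian
Adv. Math.} \textbf{9} (1999), no.~2, 25--71.

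\bibitem[RV10]{RV10} D.~O. Revin and E.~P. Vdovin, On the number of
classes of conjugate Hall subgroups in finite simple groups,
\emph{J. Algebra} \textbf{324} (2010), 3614--3652.

\bibitem[SFT18]{SFT18} A.~A. Schaeffer Fry and J. Taylor, On
self-normalising Sylow $2$-subgroups in type $A$, \emph{J. Lie Theory}
\textbf{28} (2018), 139--168.

\bibitem[Sch85]{Sch85} P. Schmid, Rational matrix groups of a special
type, \emph{Linear Algebra Appl.} \textbf{71} (1985), 289--293.

\bibitem[Sp\"a12]{Spa12} B. Sp\"ath, Inductive McKay condition in
defining characteristic, \emph{Bull. London Math. Soc.} \textbf{44}
(2012), 426--438.

\bibitem[VR11]{VR11} E.~P. Vdovin and D.~O. Revin, Theorems of Sylow
type, \emph{Russian Math. Surveys} \textbf{66} (2011), no.~5, 829--870.

\end{thebibliography}

\end{document}
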